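\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Self-shrinking solutions and the second derivative test]
{Rigidity of entire self-shrinking solutions by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chau, Chen and Yuan that entire Lagrangian self-shrinking graphs in ${\mathbb C}^n$ are flat. It uses the second derivative test once, and needs neither the strong maximum principle nor a volume estimate. The same argument proves their rigidity theorems for the pseudo-Euclidean metric and for the K\"ahler Ricci flow, the former in the unconditional form due to Ding and Xin.
\end{abstract}

\maketitle

\section{Introduction}

Type-I singularities of the mean curvature flow are modelled on self-shrinkers \cite{Huisken}, the submanifolds whose position vector $X$ and mean curvature vector $H$ satisfy $H+\frac12X^\perp=0$. For a Lagrangian graph $\{(x,Du(x)):x\in{\mathbb R}^n\}$ in ${\mathbb C}^n$, after a suitable constant is added to $u$, this condition reads
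\begin{equation}\label{lag}
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\frac12\,x\cdot Du-u,
\end{equation}
where the $\lambda_i$ denote eigenvalues. Our main purpose is to give an elementary proof of the following theorem of Chau, Chen and Yuan \cite{CCY}.

\begin{theorem}\label{thm1}
Every smooth solution of \eqref{lag} on ${\mathbb R}^n$ has the form $u(x)=u(0)+\frac12\langle D^2u(0)x,x\rangle$.
\end{theorem}

For space-like gradient graphs in $({\mathbb R}^{2n},\sum_i dx_idy_i)$ the potential is convex, and the corresponding equation is
\begin{equation}\label{ma}
\ln\det D^2u=\frac12\,x\cdot Du-u.
\end{equation}

\begin{theorem}\label{thm2}
Every smooth convex solution of \eqref{ma} on ${\mathbb R}^n$ has the form $u(x)=u(0)+\frac12\langle D^2u(0)x,x\rangle$.
\end{theorem}

The complex version of \eqref{ma}, which gives self-shrinking solutions of the K\"ahler Ricci flow on ${\mathbb C}^m={\mathbb R}^{2m}$, is
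\begin{equation}\label{kr}
\ln\det\partial\bar\partial v=\frac12\,x\cdot Dv-v.
\end{equation}

\begin{theorem}\label{thm3}
Let $v$ be a smooth plurisubharmonic solution of \eqref{kr} on ${\mathbb C}^m$. Suppose that
\begin{enumerate}
\item[(i)] $\displaystyle\partial\bar\partial v\geq\frac{m-1+\delta}{|x|^2}\,I$ for some $\delta>0$ and all large $|x|$, or
\item[(ii)] $v$ is radially symmetric.
\end{enumerate}
Then $v(x)=v(0)+\frac12\langle D^2v(0)x,x\rangle$.
\end{theorem}

In \cite{CCY}, Theorem \ref{thm1} is proved by showing that the phase $\frac12x\cdot Du-u$ solves a linear elliptic equation, comparing it with a barrier outside a ball by the weak maximum principle, and then applying the strong maximum principle. Ding and Wang \cite{DW} replaced the barrier by a cutoff function. Ding and Xin \cite{DX} gave an integral proof, which rests on the volume growth of self-shrinkers. The shortest proof known to us is indicated in the closing remark of Pan and Wang \cite{PW}: subtract $\epsilon|x|^2$ from the phase to see that its supremum is attained, and then apply the strong maximum principle.

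Theorem \ref{thm2} was obtained under a lower bound on the Hessian in \cite{HW,CCY}, and for radial solutions in \cite{CCY}. The general case is due to Ding and Xin \cite{DX}, who used measure estimates to prove that $u$ is proper. Wang \cite{W2} found a second proof, based on growth estimates for spherical means. Theorem \ref{thm3} is proved in \cite{CCY} with the larger constant $m-\frac12+\frac\delta2$ in (i). Rigidity for \eqref{kr} is also known when the metric is complete \cite{DLY} and when $m=1$ \cite{W1}.

We take from \cite{CCY} the linear equation for the phase and the final homogeneity argument, and derive both below. What changes is the step between them. The penalty $\epsilon|x|^2$ only confines the maximum points to a ball, which is why the strong maximum principle is needed afterwards. We use a penalty whose maximum points converge to \emph{any point chosen in advance}. Every point is then a maximum point of the phase, and there is nothing left to prove. The penalty combines two classical devices in one function: a Lyapunov function, as in Khasminskii \cite{K}, and an exponential change of variable with a large parameter, as in Hopf \cite{Hopf}. No result from these papers, or from elliptic theory, is used.

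\section{Proof of Theorem \ref{thm1}}

Let $\Theta$ be the common value of the two sides of \eqref{lag}. The left side shows that $\Theta$ is bounded, and the right side gives
\begin{equation}\label{der}
\Theta_i=\frac12\,(x\cdot Du_i-u_i),\qquad \Theta_{ij}=\frac12\,x\cdot Du_{ij}.
\end{equation}
For symmetric $M$, the sum $\sum_i\arctan\lambda_i(M)$ is a continuous argument of $\det(I+\sqrt{-1}M)$. Its derivative in the direction $N$ is therefore $\operatorname{Re}\tr\big((I+\sqrt{-1}M)^{-1}N\big)=\tr\big((I+M^2)^{-1}N\big)$. Put $(a^{ij})=(I+(D^2u)^2)^{-1}$, so that $0<(a^{ij})\leq I$, and sum over repeated indices. Applying $x\cdot D$ to the left side of \eqref{lag} gives $x\cdot D\Theta=a^{ij}\,x\cdot Du_{ij}=2a^{ij}\Theta_{ij}$. That is,
\begin{equation}\label{L}
L\Theta=0,\qquad\text{where}\quad L=a^{ij}\partial_{ij}-\frac12\,x\cdot D.
\end{equation}

Fix any $p\in{\mathbb R}^n$ and let $W=|x-p|^2$. Since $LW\leq 2n-x\cdot(x-p)$, the set $K=\{LW\geq0\}$ is compact. For $k=1,2,\dots$ and $s\geq 0$ let
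\[
\psi_k(s)=\int_0^s e^{-k\arctan t}\,dt.
\]
Then $\psi_k(s)\geq e^{-k\pi/2}s$, while $\psi_k(s)\to0$ as $k\to\infty$ for each fixed $s$. As $\Theta$ is bounded, $\Theta-\psi_k(W)$ attains its maximum over ${\mathbb R}^n$ at some point $p_k$. There its gradient vanishes and its Hessian is nonpositive, so
\begin{equation}\label{key}
0=L\Theta\leq L\big(\psi_k(W)\big)=\psi_k'(W)\left(LW-k\,\frac{a^{ij}W_iW_j}{1+W^2}\right)\quad\text{at }p_k.
\end{equation}
Thus $p_k\in K$. On $K$ the functions $W$ and $LW$ are bounded and $(a^{ij})$ is uniformly positive, so \eqref{key} also gives $|DW(p_k)|^2\leq C/k$ with $C$ independent of $k$. Hence $p_k\to p$. Now for every $x$,
\[
\Theta(x)-\psi_k(W(x))\leq\Theta(p_k)-\psi_k(W(p_k))\leq\Theta(p_k),
\]
and letting $k\to\infty$ gives $\Theta(x)\leq\Theta(p)$. Both $x$ and $p$ are arbitrary, so $\Theta$ is constant.

By \eqref{der}, $Du(0)=0$ and $D^2u$ is constant along each ray from the origin. So $D^2u\equiv D^2u(0)$, and Theorem \ref{thm1} is proved. \qed

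\vspace{.3cm}

\noindent{\it Remark.} We record what the argument used. Let $L$ be as in \eqref{L}, with any continuous positive definite $(a^{ij})$. Suppose that for each $p$ there is a smooth $W\geq0$ such that
\begin{equation}\label{W}
\begin{gathered}
W\to\infty\text{ as }|x|\to\infty,\qquad \{LW\geq0\}\text{ is compact},\\
p\text{ is the only critical point of }W.
\end{gathered}
\end{equation}
{\it If $Lf\geq0$, and $f\leq o(W)$ at infinity for each of these $W$, then $f$ is constant.} Indeed, $f-\psi_k(W)$ still attains a maximum, \eqref{key} holds with $0\leq Lf$ in place of $0=L\Theta$, and the rest is unchanged. This is a form of the classical Lyapunov criterion for the Liouville property, usually deduced from the strong maximum principle (see \cite{BG}).

\section{Proof of Theorem \ref{thm2}}

Convexity and \eqref{ma} give $D^2u>0$. Let $\Psi$ be the common value of the two sides of \eqref{ma}, and define $L$ with $(a^{ij})=(D^2u)^{-1}$. The identities \eqref{der} hold for $\Psi$, and $\Psi_e=a^{ij}u_{ije}$ for each direction $e$. Hence
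\[
L\Psi=0,\qquad Lu_e=-\frac12u_e,\qquad Lu=n-\frac12\,x\cdot Du.
\]
Given $p$, let $W=u-u(p)-Du(p)\cdot(x-p)$. By strict convexity, $W\geq0$ tends to infinity and has $p$ as its only critical point. Moreover,
\[
LW=n-\frac12\,x\cdot DW\leq n-\frac12\,(W-W(0)).
\]
So \eqref{W} holds, and by the Remark every $f$ that is bounded above and satisfies $Lf\geq0$ is constant. We use this twice.

First we show that $u\to\infty$ at infinity. Otherwise $u(y_l)\leq C$ along a sequence with $|y_l|\to\infty$ and $y_l/|y_l|\to e$. Convexity gives $Du(x)\cdot(y_l-x)\leq C-u(x)$ for every $x$. Dividing by $|y_l|$ and passing to the limit, we get $u_e\leq0$. Then $Lu_e\geq0$, so $u_e$ is constant, which contradicts $u_{ee}>0$.

Next we show that $\Psi$ is bounded above. Let $\sigma=x\cdot Du$. By convexity $\sigma\geq u-u(0)$, so $\sigma\to\infty$, and for a large constant $c$ both
\[
U=u+c\qquad\text{and}\qquad V=\sigma-u+c
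\]
are positive. We use the barrier $UV$, a simpler relative of the product barrier in \cite{W2}. Since $V-U=2\Psi$, we have $LV=LU=n-\sigma/2$. Since $V_j=u_{jl}x_l$, we have $a^{ij}U_iV_j=\sigma$. Therefore
\[
L(UV)=(\sigma+2c)\left(n-\frac\sigma2\right)+2\sigma,
\]
and the set $K'=\{L(UV)\geq0\}$ is compact. For $\epsilon>0$, the function
\[
\Psi-\epsilon UV=V\left(\frac12-\epsilon U\right)-\frac U2
\]
tends to $-\infty$ at infinity, so it has a maximum point. By the second derivative test this point lies in $K'$. Thus $\Psi-\epsilon UV\leq\max_{K'}\Psi$ everywhere, and letting $\epsilon\to0$ gives the bound.

Hence $\Psi$ is constant, and \eqref{der} gives the form of $u$ as before. \qed

\section{Proof of Theorem \ref{thm3}}

Here $\partial\bar\partial v>0$. Let $\Phi$ be the common value of the two sides of \eqref{kr}, and set
\[
Lf=\tr\big((\partial\bar\partial v)^{-1}\partial\bar\partial f\big)-\frac12\,x\cdot Df.
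\]
In real coordinates $L$ has the form \eqref{L}, with $(a^{ij})$ positive definite. The identities \eqref{der} hold for $\Phi$ and $v$, so $\partial\bar\partial\Phi=\frac12(x\cdot D)\partial\bar\partial v$. Applying $x\cdot D$ to the left side of \eqref{kr} then gives $L\Phi=0$. As before, it is enough to show that $\Phi$ is constant.

Assume (i), and fix $0<\alpha<\delta$. Given $p$, let $t=|x-p|^2$ and $W=(1+t)^\alpha-1$. The eigenvalues of $\partial\bar\partial W$ are $\alpha(1+t)^{\alpha-1}$ times the positive numbers $1,\dots,1,\frac{1+\alpha t}{1+t}$. So as $|x|\to\infty$,
\[
LW\leq\alpha(1+t)^{\alpha-1}|x|^2\left(\frac{m-1+\alpha}{m-1+\delta}-1+o(1)\right)<0,
\]
and \eqref{W} holds. Condition (i) also gives $-\Phi\leq2m\ln|x|+C=o(W)$ at infinity. The Remark, applied to $f=-\Phi$, shows that $\Phi$ is constant.

Assume (ii). Then $\Phi=\varphi(|x|)$ with $\varphi'(0)=0$. Fix a unit vector $e$ and let $A(r)=a^{ij}(re)e_ie_j$, so that $0<A\leq\tr(a^{ij})$. On the ray $x=re$ the equation $L\Phi=0$ reads
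\[
A\varphi''+\frac{\tr(a^{ij})-A}{r}\,\varphi'=\frac r2\,\varphi'.
\]
Multiplying by $2\varphi'/A$ gives $(\varphi'^2)'\leq(r/A)\,\varphi'^2$. Since $r/A$ is continuous on $[0,\infty)$, Gronwall's inequality yields $\varphi'\equiv0$. \qed

\end{document}
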